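\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tg}{\tilde\gamma}

\title{\textbf{A short proof of the scaling limit of anisotropic growth\\ on logarithmic and longer time-scales}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the harmonic measure flow of the anisotropic Hastings--Levitov model AHL$(\nu)$ with particles of capacity $c$. A theorem of Liddle and Turner says that, when started at an unstable fixed point of the limiting differential equation, the flow follows the solution issued from a Gaussian perturbation of that point. We give a short proof, based on one change of coordinate and one martingale. The original statement asserts uniformity over all $t<\infty$. We show that this is false for every $\nu$, and we prove uniformity up to any time $\exp(o(c^{-1/2}))$. This range is optimal when $\nu$ has a positive density.
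\end{abstract}

\textbf{Key words}: Planar random growth; harmonic measure flow; linearisation; unstable fixed point.

\section{Introduction}

This paper concerns the long-time behaviour of a planar growth process built from conformal maps. For $c>0$, let $f$ be the conformal map from $\{|z|>1\}$ onto the same domain with a radial slit at $1$ removed, the length of the slit being such that $f(z)=e^cz+O(1)$ at infinity. Let $\theta_1,\theta_2,\dots$ be independent points of $\R/\mathbb Z$ with law $\nu$, and set
\[
f_n(z)=e^{2\pi i\theta_n}f(e^{-2\pi i\theta_n}z),\qquad \phi_n=f_1\circ\dots\circ f_n .
\]
The complement of the image of $\phi_n$ is the AHL$(\nu)$ cluster with $n$ particles. The harmonic measure flow $X_n(x)$ is the angle of $\phi_n^{-1}(e^{2\pi ix})$, measured in turns and lifted to $\R$. It records how harmonic measure is redistributed along the boundary as the cluster grows. A precise definition is given in Section \ref{sec:harm}.

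\subsection{Previous work}

For uniform $\nu$ this is the model HL$(0)$ of Hastings and Levitov \cite{HL}, whose harmonic measure flow was studied by Norris and Turner \cite{NT}. The anisotropic model is due to Johansson Viklund, Sola and Turner \cite{JST}. They showed that on bounded time intervals the flow converges to the solution of an ordinary differential equation, with Gaussian fluctuations. Liddle and Turner \cite{LT} then described the escape from an unstable fixed point. Their proof goes through a functional limit theorem for the fluctuations, a stopped comparison with a solution restarted at a time $t_0$, estimates on the exit time of that solution, and an iterated limit $c\to0$, $t_0\to\infty$. We refer throughout to the arXiv version of \cite{LT}, and to its numbering.

Escape from an unstable point has a long history for other processes; see Bakhtin \cite{Ba} for diffusions and Turner \cite{T} for jump processes. Barbour, Chigansky and Klebaner \cite{BCK} and Baker, Chigansky, Hamza and Klebaner \cite{BCHK} describe the escape by a random initial condition. The latter paper also splits time at an intermediate logarithmic scale, as we do.

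Our main device is borrowed from this literature. The coordinate that linearises a flow near a repelling point goes back to Schr\"oder and Koenigs. It was used in exit problems by Eizenberg \cite{E}, and an equivalent of our formula \eqref{eq:H} appears in \cite{BCK,BCHK}. The argument closest to ours is that of Bakhtin and Pajor-Gyulai \cite[Section 2]{BP}, who combine this coordinate with It\^o's formula for a diffusion. Lemma \ref{lem:mart} is a version of their computation for a Markov chain with a less regular drift. Section \ref{sec:traj} uses standard exponential drift estimates, as in Hajek \cite{Ha}. The contribution here is to show that these tools give the whole trajectory directly, and to find the range of times on which the result is true.

\subsection{Overview of the main results and their interpretation}

As in \cite{LT}, we assume that $\nu$ has a twice continuously differentiable density $h$, regarded as a $1$-periodic function on $\R$. Set $n(t)=\lfloor t/c\rfloor$ and
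\[
b(x)=\frac1{2\pi}\int_{-1/2}^{1/2}\cot(\pi z)\bigl(h(x-z)-h(x)\bigr)\,dz ,
\]
and let $\psi_t$ be the flow defined by $\dot\psi_t(x)=b(\psi_t(x))$, $\psi_0(x)=x$.

Let $a_u$ be an unstable fixed point, meaning that $b(a_u)=0$ and $\lambda=b'(a_u)>0$. Let $a_-<a_u<a_+$ be the neighbouring zeros of $b$, which exist by periodicity. We call them \emph{stable} if $b$ changes sign at each of them. This holds if $b'(a_\pm)<0$, which is the case treated in \cite[Section 6]{LT}. Define
\[
m=n\Bigl(\frac{\log c^{-1}}{8\lambda}\Bigr),\qquad Z_c=c^{-1/8}\bigl(X_m(a_u)-a_u\bigr),\qquad
\rho_0=\frac4{3\pi^3},\qquad s^2=\frac{\rho_0h(a_u)}{2\lambda}.
\]

\begin{theorem}\label{thm:main}
We have $s^2>0$, and the models for different $c$ can be coupled with a random variable $Z\sim\mathcal N(0,s^2)$ so that $Z_c\to Z$ in probability as $c\to0$. In any such coupling,
\[
\sup_{0\le t\le T_c}\Bigl|X_{n(t)}(a_u)-\psi_t\bigl(a_u+c^{1/4}Z\bigr)\Bigr|\to0\quad\text{in probability},
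\]
in each of the following cases.
\begin{itemize}
\item[(a)] $T_c=\frac1{4\lambda}\log c^{-1}+T$, where $T$ is fixed.
\item[(b)] The points $a_\pm$ are stable and $\sqrt c\,\log T_c\to0$.
\end{itemize}
\end{theorem}

Thus the sign of $Z$ selects the direction of escape, and $|Z|$ fixes its time. The variable $Z$ can be taken to be the variable $Z_\infty(a_u)$ of \cite{LT}; see Remark \ref{rem:Z}. Case (a) is \cite[Theorem 6.2]{LT}. Case (b), which covers all logarithmic and polynomial time-scales, is the main result of that paper, \cite[Corollary 6.4]{LT}, with one difference: the corollary is stated with $T_c=\infty$. We do not prove that version, because it is false.

\begin{theorem}\label{thm:sharp}
Let $x\in\R$.
\begin{itemize}
\item[(i)] There is a constant $d>0$, depending only on $\nu$, such that for every $c>0$, almost surely,
\[
\inf_{y\in\R}\ \sup_{t\ge0}|X_{n(t)}(x)-\psi_t(y)|\ge d .
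\]
\item[(ii)] If $h>0$ everywhere and $\limsup_{c\to0}\sqrt c\,\log T_c>0$, then there is a constant $d>0$ such that
\[
\limsup_{c\to0}\PP\Bigl(\inf_{y\in\R}\ \sup_{0\le t\le T_c}|X_{n(t)}(x)-\psi_t(y)|\ge d\Bigr)=1 .
\]
\end{itemize}
\end{theorem}

The step of \cite{LT} that fails is in the proof of Theorem 6.3 there. A martingale bound that holds with high probability for each $t$ is used for all $t$ at once. By Theorem \ref{thm:sharp}(ii), the condition on $T_c$ in Theorem \ref{thm:main}(b) cannot be weakened.

The paper is organised as follows. Section \ref{sec:harm} defines the flow and estimates a single step. Section \ref{sec:lin} changes coordinate so that the discounted flow is nearly a martingale, and Section \ref{sec:fluc} identifies its Gaussian limit. Theorem \ref{thm:main}(a) is proved in Section \ref{sec:crit}. Theorem \ref{thm:main}(b) and Theorem \ref{thm:sharp} are proved in Section \ref{sec:traj}. Beyond elementary martingale theory, the only result quoted is the martingale central limit theorem.

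\section{Harmonic measure flow}\label{sec:harm}

On the unit circle, $f^{-1}$ sends the angle $z$ to $z+\tg(z)$, where $\tg$ is the $1$-periodic function given by
\begin{equation}\label{eq:gamma}
\tg(z)=\frac1\pi\arccos\bigl(e^{-c/2}\cos\pi z\bigr)-z,\qquad 0\le z<1 .
\end{equation}
This is the formula of \cite[Section 2]{LT}, rewritten using $1+\tan^2=\cos^{-2}$. The value at $0$ is a convention, and away from the integers $\tg$ is odd. The harmonic measure flow is the Markov chain
\[
X_0(x)=x,\qquad X_n(x)=X_{n-1}(x)+\tg\bigl(X_{n-1}(x)-\theta_n\bigr).
\]
Write $\xi(x)=\tg(x-\theta_1)$ for a step from $x$, and let $\beta(x)$ and $v(x)$ be its mean and variance. Throughout, $C$ denotes a constant that does not depend on $c$, and $c$ is assumed small unless stated otherwise.

Estimates of the following kind appear in \cite{JST}. We include a proof.

\begin{lemma}\label{lem:step}
Uniformly in $x$, and for each $p>1$,
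\[
|\xi(x)|\le\sqrt c,\qquad \E|\xi(x)|^p\le C_p\,c^{(p+1)/2},\qquad |\beta(x)-cb(x)|\le Cc^{3/2},\qquad c^{-3/2}v(x)\to\rho_0h(x).
\]
\end{lemma}

\begin{proof}
For $0<z<1/2$ and $0\le r\le c$, define $\gamma_r\in[z,1/2)$ by $\cos\pi\gamma_r=e^{-r/2}\cos\pi z$, so that $\tg(z)=\gamma_c-z$. Differentiating in $r$,
\begin{equation}\label{eq:loewner}
\partial_r\gamma_r=\frac{\cot\pi\gamma_r}{2\pi},\qquad
\partial_r(\gamma_r^2)=\frac{\pi\gamma_r\cot\pi\gamma_r}{\pi^2}\in[0,\pi^{-2}].
\end{equation}
Hence $0\le\gamma_r-z\le\sqrt{z^2+c}-z\le\min(\sqrt c,c/z)$. Since $h$ is bounded, this gives the first two claims.

Next, using $\sin\pi u\ge2u$ on $[0,1/2]$,
\[
0\le\cot\pi z-\cot\pi\gamma_r=\frac{\sin\pi(\gamma_r-z)}{\sin\pi z\,\sin\pi\gamma_r}\le\frac{\gamma_r-z}{z\gamma_r}\le\frac1z\min\Bigl(1,\frac c{z^2}\Bigr).
\]
Integrating over $r$ gives $|\tg(z)-\frac c{2\pi}\cot\pi z|\le\frac cz\min(1,c/z^2)$. As $\tg$ is odd and $h$ is Lipschitz,
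\[
|\beta(x)-cb(x)|=\Bigl|\int_{-1/2}^{1/2}\Bigl(\tg(z)-\frac c{2\pi}\cot\pi z\Bigr)\bigl(h(x-z)-h(x)\bigr)dz\Bigr|
\le Cc\int_0^\infty\min\Bigl(1,\frac c{z^2}\Bigr)dz\le Cc^{3/2}.
\]

Finally, take $z=\sqrt c\,u$ with $u>0$ fixed. By \eqref{eq:loewner}, $\gamma_c^2-z^2\sim c/\pi^2$. So $c^{-1/2}\tg(\sqrt c\,u)$ tends to $\sqrt{u^2+\pi^{-2}}-u$, and it is bounded by $\min(1,1/u)$. By dominated convergence, uniformly in $x$,
\[
c^{-3/2}\E\xi(x)^2=\int_{|u|<1/(2\sqrt c)}\frac{\tg(\sqrt c\,u)^2}{c}\,h(x-\sqrt c\,u)\,du
\to2h(x)\int_0^\infty\bigl(\sqrt{u^2+\pi^{-2}}-u\bigr)^2du=\rho_0h(x).
\]
The last claim follows because $\beta(x)^2\le Cc^2$.
\end{proof}

\begin{lemma}\label{lem:b}
The function $b'$ exists and is H\"older continuous with exponent $3/4$. Moreover $h(a_u)>0$.
\end{lemma}

\begin{proof}
Since $h'$ is Lipschitz, we may differentiate under the integral sign to get
\[
b'(x)=\frac1{2\pi}\int_{-1/2}^{1/2}\cot(\pi z)\bigl(h'(x-z)-h'(x)\bigr)dz .
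\]
The integrands at $x$ and $y$ differ by at most $C|z|^{-1}\min(|z|,|x-y|)\le C|z|^{-3/4}|x-y|^{3/4}$, which proves the first claim. If $h(x)=0$, then $h'(x)=0$ because $h\ge0$. Integration by parts then gives $b'(x)=-\frac12\int_{-1/2}^{1/2}h(x-z)\sin^{-2}(\pi z)\,dz<0$, so $x\ne a_u$.
\end{proof}

\section{Linearisation on logarithmic time-scales}\label{sec:lin}

After a rotation we may assume that $a_u=0$. Write $X_n=X_n(0)$ and $I=(a_-,a_+)$. We first construct a coordinate on $I$ in which the differential equation is linear.

\begin{lemma}\label{lem:H}
There is an increasing $C^1$ bijection $H:I\to\R$ with $H(0)=0$ and $H'(0)=1$, such that $H'$ is $3/4$-H\"older on compact subintervals and
\begin{equation}\label{eq:conj}
bH'=\lambda H,\qquad H(\psi_t(x))=e^{\lambda t}H(x).
\end{equation}
If $x,y\in I$ are non-zero and have the same sign, then
\begin{equation}\label{eq:ratio}
|x-y|\le\frac{\|b\|_\infty}\lambda\Bigl|\log\frac{H(x)}{H(y)}\Bigr| .
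\end{equation}
\end{lemma}

\begin{proof}
Let $q(x)=\lambda x/b(x)=\lambda/\int_0^1b'(ux)\,du$. This function is positive and locally $3/4$-H\"older on $I$, and $q(0)=1$. Set
\begin{equation}\label{eq:H}
H(x)=xe^{G(x)},\qquad G(x)=\int_0^x\frac{q(y)-1}y\,dy .
\end{equation}
The integrand is $O(|y|^{-1/4})$ on compact subintervals, so $G$ is locally $3/4$-H\"older. Hence so is $H'=qe^G>0$, and $bH'=\lambda H$. The second identity in \eqref{eq:conj} follows by the chain rule, and it shows that $H$ is onto. Finally, $|(\log|H|)'|=\lambda/|b|\ge\lambda/\|b\|_\infty$ away from $0$, which gives \eqref{eq:ratio}.
\end{proof}

Fix $\epsilon>0$ with $2\epsilon<\min(|a_-|,a_+)$, and allow constants to depend on $\epsilon$. Let
\[
\sigma=\inf\{n\ge0:X_n\notin[a_-+\epsilon,\,a_+-\epsilon]\}.
\]
Since steps have size at most $\sqrt c$, the stopped chain stays in $[a_-+\epsilon/2,a_+-\epsilon/2]$. On this interval $H$ and $H'$ are bounded and $H'$ is $3/4$-H\"older. Let $\F_n$ be the $\sigma$-algebra generated by $\theta_1,\dots,\theta_n$, let $Y_i=X_i-X_{i-1}-\beta(X_{i-1})$, and set
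\[
U_n=c^{-1/4}e^{-\lambda c(n\wedge\sigma)}H(X_{n\wedge\sigma}),\qquad
D_i=c^{-1/4}e^{-\lambda ci}H'(X_{i-1})Y_i\mathbf 1_{\{i\le\sigma\}},\qquad M_n=\sum_{i=1}^nD_i .
\]
Then $M$ is a martingale. The next lemma is the central estimate of the paper.

\begin{lemma}\label{lem:mart}
We have $\E\sup_{n\ge0}|U_n-M_n|\le Cc^{1/8}$. Moreover, for every $k\ge0$,
\begin{equation}\label{eq:freeze}
\E\sup_{n\ge k}|U_n-U_k|\le C\bigl(e^{-\lambda ck}+c^{1/8}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On the event $\{i\le\sigma\}$, write $x=X_{i-1}$ and $\xi=X_i-X_{i-1}$. Since $bH'=\lambda H$,
\[
U_i-U_{i-1}=c^{-1/4}e^{-\lambda ci}\bigl(H(x+\xi)-e^{\lambda c}H(x)\bigr)=D_i+c^{-1/4}e^{-\lambda ci}R_i,
\]
where
\[
R_i=\bigl[H(x+\xi)-H(x)-H'(x)\xi\bigr]+H'(x)\bigl[\beta(x)-cb(x)\bigr]+H(x)\bigl[1+\lambda c-e^{\lambda c}\bigr].
\]
The three terms are bounded by $C|\xi|^{7/4}$, $Cc^{3/2}$ and $Cc^2$ respectively. So Lemma \ref{lem:step} gives $\E(|R_i|\mathbf 1_{\{i\le\sigma\}})\le Cc^{11/8}$. As $\sum_{i\ge1}e^{-\lambda ci}\le1/(\lambda c)$, the first claim follows.

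Lemma \ref{lem:step} also gives $\E D_i^2\le Cc\,e^{-2\lambda ci}$. By Doob's inequality, $\E\sup_{n\ge k}|M_n-M_k|^2\le Ce^{-2\lambda ck}$, and \eqref{eq:freeze} follows.
\end{proof}

\section{Analysis of fluctuations}\label{sec:fluc}

The time $m$ was chosen so that $e^{-\lambda cm}\sim c^{1/8}$. At this time $U$ has already settled, by \eqref{eq:freeze}, while $X$ is still close to $0$. To identify the law of $U_m$ we use the following special case of \cite[Theorem 35.12]{Bi}.

\begin{theorem}[Martingale central limit theorem]\label{thm:clt}
For each $c$, let $(D_i)_{i\le m}$ be martingale differences with $|D_i|\le\delta_c$, where $\delta_c\to0$ is deterministic. If $\sum_{i\le m}\E(D_i^2\mid\F_{i-1})$ converges in probability to a constant $s^2>0$, then $\sum_{i\le m}D_i$ converges in distribution to $\mathcal N(0,s^2)$.
\end{theorem}

\begin{lemma}\label{lem:fluc}
As $c\to0$, we have $\PP(\sigma>m)\to1$, and
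\[
\max_{n\le m}|X_n|\to0,\qquad\sup_{n\ge m}|U_n-Z_c|\to0
\]
in probability. Moreover, $Z_c$ converges in distribution to $\mathcal N(0,s^2)$.
\end{lemma}

\begin{proof}
Taking $k=0$ in \eqref{eq:freeze} gives $\E\sup_n|U_n|\le C$. Hence
\[
\E\max_{n\le m}|H(X_{n\wedge\sigma})|\le Cc^{1/4}e^{\lambda cm}\le Cc^{1/8}.
\]
So $\max_{n\le m}|X_{n\wedge\sigma}|\to0$ in probability, which proves the first two claims.

On $\{\sigma>m\}$ we have $Z_c=U_m\cdot c^{1/8}e^{\lambda cm}\cdot e^{-G(X_m)}$, and the last two factors tend to $1$ in probability. Thus $Z_c-U_m\to0$ in probability. The third claim now follows from \eqref{eq:freeze} with $k=m$.

By Lemma \ref{lem:mart}, it remains to apply Theorem \ref{thm:clt} to $M_m$. We have $|D_i|\le Cc^{1/4}$, and $s^2>0$ by Lemma \ref{lem:b}. On $\{\sigma>m\}$,
\[
\sum_{i=1}^m\E(D_i^2\mid\F_{i-1})=\sum_{i=1}^mc\,e^{-2\lambda ci}\;H'(X_{i-1})^2\,c^{-3/2}v(X_{i-1}).
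\]
The weights $c\,e^{-2\lambda ci}$ have total tending to $1/(2\lambda)$. The remaining factor tends to $\rho_0h(0)$ in probability, uniformly in $i\le m$, by Lemma \ref{lem:step} and the second claim. So the sum tends to $s^2$ in probability.
\end{proof}

This provides the coupling in Theorem \ref{thm:main}. Let $Q_c$ and $Q$ be the quantile functions of $Z_c$ and $\mathcal N(0,s^2)$, and let $V$ be uniform on $(0,1)$. Put $Z=Q(V)$, and for each $c$ sample the angles from their conditional law given $Z_c=Q_c(V)$. Since $Q_c\to Q$ pointwise, $Z_c\to Z$. From now on we work in any coupling in which $Z_c\to Z$ in probability.

\begin{remark}\label{rem:Z}
In \cite{LT} the models are coupled so that $\widetilde Z_k=c^{-1/4}\psi_{ck}^{-1}(X_k)$, with $k=n(t_0)$, tends in probability to $Z_\infty(a_u)$ as $c\to0$ and then $t_0\to\infty$. By \eqref{eq:conj}, $U_k=c^{-1/4}H(c^{1/4}\widetilde Z_k)$ on $\{k\le\sigma\}$, so $U_k-\widetilde Z_k\to0$ in probability for fixed $t_0$. By \eqref{eq:freeze} and Lemma \ref{lem:fluc}, $Z_c\to Z_\infty(a_u)$ in probability. Theorem \ref{thm:main} therefore applies to that coupling.
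\end{remark}

\section{The critical time window}\label{sec:crit}

Write $y_t=\psi_t(c^{1/4}Z)$. With probability tending to $1$ we have $c^{1/4}Z\in I$, and then \eqref{eq:conj} gives
\begin{equation}\label{eq:y}
H(y_t)=c^{1/4}e^{\lambda t}W_c,\qquad\text{where }W_c=c^{-1/4}H(c^{1/4}Z)\to Z\text{ in probability}.
\end{equation}
The next result covers the whole passage from the unstable point to within $\epsilon$ of $a_\pm$.

\begin{theorem}\label{thm:window}
As $c\to0$, $\ \sup\{|X_{n(t)}-y_t|:t\ge0,\ n(t)\le\sigma\}\to0$ in probability.
\end{theorem}

\begin{proof}
For $n(t)\le m$, equation \eqref{eq:y} gives $|H(y_t)|\le Cc^{1/8}|W_c|$. So $y_t\to0$ in probability, uniformly on this range. The same holds for $X_{n(t)}$ by Lemma \ref{lem:fluc}.

For $m\le n(t)\le\sigma$,
\[
\frac{H(X_{n(t)})}{H(y_t)}=e^{\lambda(cn(t)-t)}\,\frac{U_{n(t)}}{W_c}.
\]
Here $|cn(t)-t|\le c$. Both $W_c$ and $U_{n(t)}$ tend to $Z$ in probability, the latter uniformly in $t$ by Lemma \ref{lem:fluc}. Since $Z\neq0$ almost surely, the ratio tends to $1$ in probability, uniformly in $t$. Now apply \eqref{eq:ratio}.
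\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that $\sigma\le n(T_c)$. By Theorem \ref{thm:window}, outside an event of vanishing probability, $y_{c\sigma}$ is within $2\epsilon$ of $a_-$ or $a_+$. But $|H(y_{c\sigma})|\le e^{\lambda T}|W_c|$ by \eqref{eq:y}. Hence
\[
\limsup_{c\to0}\PP(\sigma\le n(T_c))\le\PP\Bigl(e^{\lambda T}|Z|\ge\min\{|H(a_-+2\epsilon)|,\,H(a_+-2\epsilon)\}\Bigr).
\]
The right-hand side tends to $0$ as $\epsilon\to0$, because $H$ is onto $\R$. Since Theorem \ref{thm:window} holds for every small $\epsilon$, the result follows.
\end{proof}

\begin{remark}
The other convergence theorem of \cite{LT}, Theorem 3.4, concerns an arbitrary starting point $x$. It is not needed here, but it follows at once from Lemma \ref{lem:step}. That lemma gives
\[
X_{n(t)}(x)=x+\int_0^tb(X_{n(r)}(x))\,dr+S_{n(t)}+O(t\sqrt c+c),
\]
where $S$ is a martingale with $\E S_{n(t)}^2\le Ct\sqrt c$. For $1\le T\le c^{-1/2}$, the inequalities of Doob and Gronwall yield
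\[
\E\sup_{t\le T}|X_{n(t)}(x)-\psi_t(x)|\le Cc^{1/4}\sqrt T\,e^{\|b'\|_\infty T}.
\]
For $T=(\log c^{-1}-3\log\log c^{-1})/(4\|b'\|_\infty)$, this is $O((\log c^{-1})^{-1/4})$.
\end{remark}

\section{Convergence of the trajectory on long time-scales}\label{sec:traj}

\subsection{Trapping near a stable point}

It remains to show that the chain takes exponentially long to cross an interval against the drift.

\begin{lemma}\label{lem:barrier}
Suppose that $p<q$ and $b<0$ on $[p,q]$. There is a constant $\kappa>0$ such that, for small $c$, all $x\le p$ and all $N$,
\[
\PP\Bigl(\max_{n\le N}X_n(x)\ge q\Bigr)\le(N+1)\,e^{1-\kappa(q-p)/\sqrt c}.
\]
If instead $b>0$ on $[p,q]$, the same bound holds for $\PP(\min_{n\le N}X_n(x)\le p)$ when $x\ge q$.
\end{lemma}

\begin{proof}
Let $\mu=\kappa/\sqrt c$ with $0<\kappa\le1$, so that $|\mu\xi(z)|\le1$. We have $e^u\le1+u+u^2$ for $|u|\le1$. So Lemma \ref{lem:step} gives, for $z\in[p,q]$,
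\[
\E e^{\mu\xi(z)}\le1+\kappa\sqrt c\,\bigl(b(z)+C\sqrt c+C\kappa\bigr)\le1,
\]
provided that $\kappa$ and $c$ are small. Set $L(z)=\min(1,e^{\mu(z-q)})$ and $\eta=e^{1-\mu(q-p)}$. Then
\[
\E L(z+\xi(z))\le L(z)+\eta\qquad\text{for all }z\in\R .
\]
Indeed, for $z\in[p,q]$ this follows from the previous display. For $z>q$ we have $L(z)=1$, and for $z<p$ we have $L(z+\xi(z))\le\eta$.

Thus $L(X_n(x))-n\eta$ is a supermartingale. Stop it at time $N$, or earlier if the chain enters $[q,\infty)$. This bounds the probability in question by $L(x)+N\eta\le(N+1)\eta$. The second statement follows by reversing signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Theorem \ref{thm:window}, we may assume that $|X_{n(t)}-y_t|<\epsilon$ whenever $n(t)\le\sigma$. So we need only consider $\sigma\le n(t)\le n(T_c)$. Suppose that $X_\sigma\in(a_+-\epsilon,a_+)$; the exit near $a_-$ is symmetric.

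We have $y_{c\sigma}\in(a_+-2\epsilon,a_+)$. As $b>0$ on this interval and $b(a_+)=0$, the solution $y_t$ stays in it for all $t\ge c\sigma$.

For the chain, note that $b>0$ on $[a_+-2\epsilon,a_+-\epsilon]$ and, by stability, $b<0$ on some interval $[p,q]\subset(a_+,a_++\epsilon)$. Apply the strong Markov property at $\sigma$ and Lemma \ref{lem:barrier} to these two intervals, with $N=n(T_c)$. Since $\sqrt c\,\log(N+1)\to0$, the probability that the chain leaves $(a_+-2\epsilon,a_++\epsilon)$ within $N$ further steps tends to $0$.

Hence $\PP(\sup_{t\le T_c}|X_{n(t)}-y_t|>3\epsilon)\to0$. As $\epsilon$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\subsection{Optimality of the time-scale}

The following argument plays no part in the proof of Theorem \ref{thm:main}. Since $b$ is $1$-periodic and has a zero, each solution $t\mapsto\psi_t(y)$ is monotone and confined to an interval of length $1$. In particular it converges, and its total variation is at most $1$.

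\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In this proof we write $X_n=X_n(x)$.

(i) Let $c>0$ be arbitrary. Take $\alpha$ with $h(\alpha)>0$, and set $F(z)=|\cos\pi(z-\alpha)|$. By \eqref{eq:gamma},
\[
|\cos\pi(X_n-\theta_n)|=e^{-c/2}|\cos\pi(X_{n-1}-\theta_n)| .
\]
So if $\theta_n$ is within $\eta$ of $\alpha$, then $F(X_n)\le e^{-c/2}F(X_{n-1})+2\pi\eta$. After a run of $k$ such angles,
\[
F(X_n)\le e^{-kc/2}+\frac{2\pi\eta}{1-e^{-c/2}} .
\]
For every $k$ and $\eta>0$, such runs almost surely occur infinitely often. Thus $\alpha+1/2$ is almost surely a limit point of $X_n$ modulo $1$.

Apply this to two points $\alpha$ at distance $2d>0$ on the circle. Since $\psi_t(y)$ converges, it follows that, almost surely, $\limsup_{t\to\infty}|X_{n(t)}-\psi_t(y)|\ge d$ for all $y$.

(ii) Pass to a sequence $c\to0$ along which $T_c\ge e^{\delta/\sqrt c}$, where $\delta>0$. Write $u_+=\max(u,0)$. By the last computation in the proof of Lemma \ref{lem:step},
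\[
\E\,\xi(z)_+^2\ge(\min h)\int_0^{1/2}\tg(u)^2du\ge\kappa c^{3/2}
\]
for some $\kappa>0$ and all $z$. Let $\mu=A/\sqrt c$. Using $e^u\ge1+u+u_+^2/2$, we can fix $A$ so large that
\[
\E e^{\mu\xi(z)}\ge1+\sqrt c\,(\kappa A^2/2-CA)\ge1+\sqrt c\qquad\text{for all }z .
\]

Set $\ell=\delta/(4A)$, $\tau_0=0$ and $\tau_{j+1}=\inf\{n>\tau_j:|X_n-X_{\tau_j}|\ge\ell\}$. The process $e^{\mu(X_n-x)}$ is at most $e^{\mu\ell+A}$ up to time $\tau_1$. Before $\tau_1$, its conditional mean increments are at least $\sqrt c\,e^{-\mu\ell}$. Therefore
\[
\E\tau_1\le c^{-1/2}e^{A+2\mu\ell}=c^{-1/2}e^{A+\delta/(2\sqrt c)},
\]
uniformly in $x$. Fix an integer $j>2/\ell$. By the strong Markov property, $\E(c\tau_j)=o(T_c)$, and so $\PP(c\tau_j\le T_c)\to1$.

On this event, any function that stays within $\ell/4$ of $X_{n(t)}$ on $[0,T_c]$ has total variation at least $j\ell/2>1$. It therefore cannot be of the form $\psi_t(y)$. The result follows with $d=\ell/4$.
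\end{proof}

\end{document}
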